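\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\renewcommand{\H}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mb}{\overline M}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

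\begin{document}

\begin{center}
{\bf\Large A characterization of nearly holomorphic Siegel modular forms by congruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ be a Fourier series with integer coefficients that converges on the Siegel upper half space of degree $n\ge2$. Suppose that, for a positive proportion of primes $p$, it is congruent modulo $p$ to a Siegel modular form of level $N$ and weight $O(p)$. We prove that $F$ is the holomorphic part of a nearly holomorphic Siegel modular form of level $N$. No compatibility between the forms at different primes, or between their weights, is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

A nearly holomorphic Siegel modular form is a function on the Siegel upper half space $\H_n$ which transforms like a modular form and is a polynomial in the entries of ${\rm Im}(Z)^{-1}$ with holomorphic coefficients. We call the constant term of this polynomial the \emph{holomorphic part}. The basic examples are special values of Eisenstein series, whose pullbacks compute the critical values of standard $L$-functions. With applications to congruence primes in view, Pitale, Saha and Schmidt \cite{PSS} proved that these Eisenstein series of weight $k$ and level $N$, suitably normalized, have $p$-integral Fourier coefficients for all $p\nmid2N$ with $p\ge2k$.

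Once integrality is known, one can reduce modulo $p$, and the failure of holomorphy then disappears. The oldest instance is the congruence $E_2\equiv E_{p+1}\pmod p$; see \cite{SD}. In general, if $F$ is the holomorphic part of a nearly holomorphic form of weight $k$ with rational coefficients, then there is an integer $e$ such that, for all large $p$,
\begin{equation}\label{e:intro}
 F\equiv f_p\pmod p,\qquad f_p\text{ a holomorphic modular form of weight }k+e(p-1).
\end{equation}
Thus a single series is modular modulo almost every prime, in a weight that grows linearly with the prime. This raises two questions.
\begin{enumerate}
\item Is near holomorphy the only source of such a system of congruences?
\item If $F$ is congruent to forms of weights $k_p=O(p)$ for many $p$, must the classes of $k_p$ modulo $p-1$ come from one integer $k$?
\end{enumerate}

Earlier work on Siegel modular forms goes in the direction of \eqref{e:intro}. B\"ocherer and Nagaoka \cite{BN2} showed that derivatives of modular forms are $p$-adic modular forms, and Ichikawa \cite{Ic} embedded nearly holomorphic forms into $p$-adic ones. In the other direction, the case of \emph{bounded} weights $k_p$ is elementary, because one weight then occurs infinitely often. When $k_p$ grows like $p$, the forms $f_p$ lie in spaces of dimension about $p^{n(n+1)/2}$ and that argument is not available. The modularity criteria of Bruinier and Westerholt-Raum \cite{BR} and Pollack \cite{Po} are of another kind, since they start from exact symmetries in characteristic zero. The closest analogues of our questions concern integer sequences. Hall \cite{Ha} and Ruzsa \cite{Ru} proved that congruence preserving sequences of slow growth are polynomials, and Perelli and Zannier \cite{PZ} deduced linear differential equations from congruences modulo all primes.

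We answer both questions affirmatively in every degree $n\ge2$.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $N\ge1$. Let
$$
 F(Z)=\sum_{T\ge0}a_F(T)e^{2\pi i\,\tr(TZ)},\qquad a_F(T)\in\Z,
$$
be absolutely convergent on $\H_n$, where $NT$ runs over half-integral matrices. The following are equivalent.
\begin{enumerate}
\item There is an integer $k$ such that $F$ is the holomorphic part of a nearly holomorphic modular form of weight $k$ for $\Gamma(N)$.
\item There are integers $k,e$ such that, for all but finitely many primes $p$, the series $F$ is congruent modulo $p$ to an element of $M_{k+e(p-1)}(\Gamma(N),\Z_{(p)})$.
\item There are a constant $L$ and a set $P$ of primes of positive lower density such that, for each $p\in P$, the series $F$ is congruent modulo $p$ to an element of $M_{k_p}(\Gamma(N),\Z_{(p)})$ for some $k_p\le Lp$.
\end{enumerate}
If these hold and $F\ne0$, then $k_p\equiv k\pmod{p-1}$ for all but finitely many $p\in P$.
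\end{theorem}

\begin{remark}
The theorem is false for $n=1$. The space $M_{12}\oplus E_2M_{10}$ of level one has dimension $3$, so it contains a non-zero $u\in q^2\Z[[q]]$. Modulo a large prime $p$, this is a form of weight $p+11$ with a double zero at the cusp. Hence the convergent integral series $u/\Delta^2$ is congruent to a form of weight $p-13$. It does not lie in $\C[E_2,E_4,E_6]$.

Convergence cannot be omitted either. A level one elliptic modular form of weight $p-1$ modulo $p$ has $\dim M_{p-1}$ free initial coefficients, which determine the others. So each coefficient is constrained by only finitely many $p$, and the Chinese remainder theorem gives uncountably many $v\in\Z[[q]]$ that are congruent to such a form for every $p\ge5$. Let $\phi_{10,1}$ be the Jacobi cusp form of weight $10$ and index $1$. The formal Maass lifts of the products $v\phi_{10,1}$, taken in weight $10$, are uncountably many series of degree $2$, each congruent to a form of weight $p+9$ for all $p\ge5$. Only countably many of them can satisfy condition 1.
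\end{remark}

Theorem \ref{t:main} describes near holomorphy without reference to ${\rm Im}(Z)$ or to a transformation law over $\C$. It is also a local-global principle: congruences at an arbitrarily small positive proportion of the primes force congruences at almost all primes. We should state its limits. It does not determine which primes divide a given $L$-value, and we prove none of the results on congruence primes or on the Bloch--Kato conjecture that motivate \cite{PSS}. We also do not know whether the bound $k_p\le Lp$ can be replaced by a polynomial one.

The proof has three steps. In Section \ref{s:relations} we combine Minkowski's theorem with the Sturm bound to limit the number of linear relations that independent series can acquire modulo primes. The idea of playing divisibility against size in order to bound a rank comes from \cite{PZ} and from the algebraization theorems of Bost \cite{Bo} and Calegari--Dimitrov--Tang \cite{CDT}. In Section \ref{s:diff} we apply this to iterated Rankin--Cohen brackets of $F$. The difficulty is that the brackets depend on the unknown residue of $k_p$ modulo $p$. We show that, on a set of positive upper density, this residue is a root of one fixed polynomial. We deduce that $F$ generates a finite-dimensional space under the action of $\Sp_{2n}(\Z)$ in some algebraic weight $\kappa$. In Section \ref{s:final}, theorems of Deligne and Margulis show that $2\kappa\in\Z$ and that this representation is essentially algebraic, and we construct the nearly holomorphic form from it.

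\subsection*{Notations}
Throughout, $n\ge2$ and $d=n(n+1)/2$. We write $\Gamma=\Sp_{2n}(\Z)$, and $\Gamma(M)$ for the principal congruence subgroup of level $M$. For $\gamma=\mat ABCD$ we put $J(\gamma,Z)=\det(CZ+D)$ and $(G|_w\gamma)(Z)=J(\gamma,Z)^{-w}G(\gamma Z)$. The spaces of holomorphic and nearly holomorphic forms are $M_w(\Gamma(M))$ and $N_w(\Gamma(M))$. As in \cite{PSS}, the Fourier coefficients of a nearly holomorphic form are polynomials in the entries of $(2\pi\,{\rm Im}(Z))^{-1}$, and a ring in the second argument is a ring containing all their coefficients. We let $\zeta_M=e^{2\pi i/M}$.

Let $\cA$ be the ring of all integral, absolutely convergent series of the shape considered in Theorem \ref{t:main}. For $G\in\cA$ and $y>0$ put
$$
 \|G\|_y=\sum_T|a_G(T)|e^{-y\,\tr(T)}.
$$
This is finite and submultiplicative. For a non-zero Fourier series $G$ over any ring, $\ord(G)$ is the least trace of a $T$ with $a_G(T)\ne0$. Formal Fourier series over a field form an integral domain. A bar denotes reduction modulo $p$. We let $\Mb_w(M)$ be the space of reductions of elements of $M_w(\Gamma(M),\Z_{(p)})$, and $\Mb_w=\Mb_w(N)$.

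For a set $P$ of primes, let $\psi_P(X)=\sum_{p\in P,\,p<X}\log p$. The lower and upper densities of $P$ are the lower and upper limits of $\psi_P(X)/X$.

\section{Reduction modulo $p$}
\subsection{Holomorphic forms}

We use the following known results.

\begin{proposition}\label{p:known}
Let $p\nmid6M$ be a prime with $p\ge n+3$.
\begin{enumerate}
\item There is a form $E\in M_{p-1}(\Gamma,\Z_{(p)})$ with $E\equiv1\pmod p$.
\item Let $f\in M_w(\Gamma(M),\Z_{(p)})$ and $\gamma\in\Gamma$. Then $f|_w\gamma$ has coefficients in $\Z_{(p)}[\zeta_M]$. If $\bar f\ne0$, then $f|_w\gamma$ is non-zero modulo each prime above $p$.
\item For $l\in\Z/(p-1)\Z$ let $\Mb^{(l)}(M)=\bigcup_{w\equiv l}\Mb_w(M)$. The sum of these $p-1$ spaces is direct.
\item Every non-zero $f\in\Mb_w(1)$ satisfies $\ord(f)\le n(4/3)^nw/16$.
\end{enumerate}
\end{proposition}

Part 1 is due to B\"ocherer and Nagaoka \cite{BN}. Part 2 is the $q$-expansion principle, and part 3 follows from the irreducibility of the Igusa cover; see \cite[V.1 and V.7]{FC}. Part 4 follows from \cite[Theorem I]{RW}. We also use that $M_w(\Gamma)$ has a basis with integer coefficients \cite{FC}.

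\begin{lemma}\label{l:sturm}
There are constants $\sigma$ and $C_1$, depending only on $n$ and $N$, with the following property. If $p\nmid6N$ and $p\ge n+3$, then every non-zero element of $\Mb_w$ has order at most $\sigma w$, and $\dim\Mb_w\le C_1\max(w,1)^d$.
\end{lemma}
\begin{proof}
Let $f\in M_w(\Gamma(N),\Z_{(p)})$ with $\bar f\ne0$, and let $h=[\Gamma:\Gamma(N)]$. The product of the forms $f|_w\gamma$, for $\gamma\in\Gamma(N)\backslash\Gamma$, has level one, weight $hw$ and coefficients in $\Z_{(p)}[\zeta_N]$. It is not divisible by $p$, but its coefficients of trace less than $\ord(\bar f)$ are. The same is then true of one of its components with respect to a $\Z$-basis of $\Z[\zeta_N]$, and these components lie in $M_{hw}(\Gamma,\Z_{(p)})$. So we may take $\sigma=nh(4/3)^n/16$. The last assertion follows because there are $O(x^d)$ matrices $T$ of trace at most $x$, for $x\ge1$.
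\end{proof}

\subsection{Nearly holomorphic forms}

Write $\Phi\in N_k(\Gamma(M))$ as $\Phi(Z)=\Phi(Z,(\bar Z-Z)^{-1})$, where $\Phi(Z,R)$ is holomorphic in $Z$ and polynomial in $R\in M_n^\sym(\C)$. This polynomial is unique, and the holomorphic part is $\Phi(Z,0)$. For $\gamma=\mat ABCD\in\Gamma$ and $\Lambda=CZ+D$ we have
\begin{equation}\label{e:law}
 (\Phi|_k\gamma)(Z,R)=J(\gamma,Z)^{-k}\,\Phi\big(\gamma Z,\,(C+\Lambda R)\,{}^t\!\Lambda\big).
\end{equation}
We need three standard facts from the arithmetic theory; see \cite[\S14]{Sh} and \cite{Ic}. The space $N_k(\Gamma(M))$ is spanned by $N_k(\Gamma(M),\Q)$. The space $N_k(\Gamma(M),\Q(\zeta_M))$ is stable under $\Gamma$. Each of its elements is $p$-integral for almost all $p$.

\begin{lemma}\label{l:dense}
For each $Z\in\H_n$, the matrices $(CZ+D)^{-1}C$ with $\gamma\in\Gamma(M)$ are Zariski dense in $M_n^\sym(\C)$. An element of $N_k(\Gamma(M))$ is determined by its holomorphic part.
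\end{lemma}
\begin{proof}
Take $\gamma=\mat10C1$ with $C\in M\cdot M_n^\sym(\Z)$. These $C$ are Zariski dense, and $C\mapsto(CZ+1)^{-1}C$ is birational. If $\Phi(Z,0)$ vanishes identically, then by \eqref{e:law} the polynomial $\Phi(Z,R)$ vanishes at all the points $R=-\Lambda^{-1}C$, so it is zero.
\end{proof}

The next result is well known in substance. We include the proof because we need the explicit form.

\begin{proposition}\label{p:forward}
Let $\Phi\in N_k(\Gamma(M),\Q(\zeta_M))$ have degree at most $e$ in $R$. Let $E$ be as in Proposition \ref{p:known}, and define the symmetric matrix $E'$ by $dE=\tr(E'dZ)$. Then
$$
 \Phi^{(p)}(Z):=E(Z)^e\,\Phi\Big(Z,\frac{E'(Z)}{(p-1)E(Z)}\Big)
$$
lies in $M_{k+e(p-1)}(\Gamma(M))$, and $(\Phi|\gamma)^{(p)}=\Phi^{(p)}|\gamma$ for all $\gamma\in\Gamma$. For almost all $p$, the form $\Phi^{(p)}$ is $p$-integral and congruent modulo $p$ to $\Phi(Z,0)$.
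\end{proposition}
\begin{proof}
The function $\Phi^{(p)}$ is holomorphic. Put $R_E=E'/((p-1)E)$. Since $d(\gamma Z)={}^t\!\Lambda^{-1}\,dZ\,\Lambda^{-1}$ and $d\log J(\gamma,Z)=\tr(\Lambda^{-1}C\,dZ)$, the transformation law of $E$ gives $R_E(\gamma Z)=(C+\Lambda R_E(Z))\,{}^t\!\Lambda$. With \eqref{e:law}, this proves the first two assertions. On Fourier expansions, the substitution replaces $(4\pi\,{\rm Im}(Z))^{-1}$ by $R_E/(2\pi i)$. This matrix has coefficients in $p\Z_{(p)}$, because $E\equiv1\pmod p$.
\end{proof}

\section{A bound for linear relations modulo primes}\label{s:relations}

From now until Section \ref{s:completion} we fix a non-zero $F$ satisfying condition 3 of Theorem \ref{t:main}, and we let $\delta>0$ be the lower density of $P$. After removing finitely many primes, we may assume that $p\nmid6N$, $p\ge n+3$ and $\bar F\ne0$ for all $p\in P$. Choose $X_0$ such that $\psi_P(X)\ge\delta X/2$ for $X\ge X_0$.

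\begin{proposition}\label{p:mink}
Let $H_1,\dots,H_t\in\cA$ be linearly independent over $\Q$, and let $Q\ge1$ and $X\ge X_0$. Assume that for each $p\in P$ with $p>X$ there is a weight $w\le Qp$ such that all $\bar H_i$ lie in $\Mb_w$. For any prime $p$, let $\nu_p$ be the dimension of the space of $\F_p$-linear relations among $\bar H_1,\dots,\bar H_t$. Then, for $0<y\le\delta/(4\sigma Q)$,
$$
 \frac1t\sum_{p\le X}\nu_p\log p\ \le\ \log\big(t\max_i\|H_i\|_y\big)+\frac{8\sigma Q}{\delta}\,yX.
$$
\end{proposition}
\begin{proof}
Let $\Omega_p\subset\Z^t$ be the preimage of the space of relations modulo $p$. The lattice $\Omega=\Z^t+\sum_{p\le X}p^{-1}\Omega_p$ contains $\Z^t$ with index $I=\prod_{p\le X}p^{\nu_p}$. By Minkowski's theorem there is a non-zero $v\in\Omega$ with all $|v_i|\le I^{-1/t}$. Then $H=\sum v_iH_i$ is a non-zero element of $\cA$, and
\begin{equation}\label{e:upper}
 \|H\|_y\le I^{-1/t}\,t\max_i\|H_i\|_y.
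\end{equation}

Let $u=\ord(H)$, and let $c$ be a non-zero coefficient of $H$ at a matrix of trace $u$. Suppose that $p\in P$ and $X<p<u/(\sigma Q)$. The $v_i$ are $p$-integral, so $\bar H\in\Mb_w$ with $\sigma w<u$. By Lemma \ref{l:sturm}, $\bar H=0$, and so $p\mid c$. Since $\sum_{p\le X}\log p\le2X$, we obtain
$$
 \log\|H\|_y\ \ge\ \log|c|-yu\ \ge\ \max\Big(0,\frac{\delta u}{2\sigma Q}-2X\Big)-yu.
$$
If $u\le8\sigma QX/\delta$, the right hand side is at least $-8\sigma QyX/\delta$. Otherwise it is at least $\delta u/(4\sigma Q)-yu\ge0$. Comparing with \eqref{e:upper} gives the result.
\end{proof}

\section{Application of differential operators}\label{s:diff}
\subsection{Formulation of the main result}

Let $\tilde\Gamma$ be the group of pairs $(\gamma,\ell)$, where $\gamma\in\Gamma$ and $\ell$ is a holomorphic logarithm of $J(\gamma,Z)$. It is the preimage of $\Gamma$ in the universal cover of $\Sp_{2n}(\R)$. For $s\in\C$, it acts on functions on $\H_n$ by $G|_s(\gamma,\ell)=e^{-s\ell}\,G\circ\gamma$. This section is devoted to the following statement.

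\begin{theorem}\label{t:finite}
There are $\kappa\in\C$ and a finite-dimensional space $\cU$ of holomorphic functions on $\H_n$ which contains $F$ and is stable under the weight $\kappa$ action of $\tilde\Gamma$.
\end{theorem}

\subsection{The operators}

Fix algebraically independent forms $g_0,\dots,g_d\in M_\alpha(\Gamma,\Z)$ of a common weight $\alpha>0$. Put $t_i=g_i/g_0$ and $\cK=\C(t_1,\dots,t_d)$, a field of $\Gamma$-invariant meromorphic functions. If elements of $\cA$ are linearly dependent over $\cK$, then they satisfy a relation whose coefficients are homogeneous polynomials in $\Z[g_0,\dots,g_d]$ of equal degree, because all Fourier coefficients involved are rational.

Let $\theta_1,\dots,\theta_d$ be the partial derivatives with respect to the entries of $Z$, multiplied by $N/(2\pi i)$. They preserve $\cA$. For $s\in\C$ and a holomorphic function $G$, form the row
$$
 [s,G]=(sG,\theta_1G,\dots,\theta_dG).
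$$
Let $W\in\cA$ be the determinant with rows $[\alpha,g_0],\dots,[\alpha,g_d]$; compare \cite{AI}. It equals $\alpha g_0^{d+1}\det(\theta_\mu t_i)$, so it is a non-zero modular form of level one and weight
$$
 b=(d+1)\alpha+n+1.
$$
For $0\le i\le d$, let $\cD_i(s)G$ be $g_0$ times the determinant obtained on replacing the row $[\alpha,g_i]$ by $[s,G]$. Let also $\cD_{d+1}(s)G=WG$. By Cramer's rule, the functions $c_i=\cD_i(s)G/(g_0W)$ are the unique solution of
\begin{equation}\label{e:cramer}
 sG=\alpha\sum_{i=0}^dc_ig_i,\qquad dG=\sum_{i=0}^dc_i\,dg_i.
\end{equation}
Pull back \eqref{e:cramer} by $\gamma$. The terms involving $d\log J(\gamma,Z)$ cancel by the first equation, so the functions $c_i|_{s-\alpha}\tilde\gamma$ solve \eqref{e:cramer} for $G|_s\tilde\gamma$. Hence
\begin{equation}\label{e:cov}
 \cD_i(s)(G|_s\tilde\gamma)=(\cD_i(s)G)|_{s+b}\tilde\gamma\qquad(\tilde\gamma\in\tilde\Gamma,\ 0\le i\le d+1).
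\end{equation}
We can write
$$
 \cD_i(s)G=\partial_iG+sY_iG,
$$
where $\partial_i=\cD_i(0)$ preserves $\cA$, $Y_i\in\cA$, and $Y_{d+1}=0$. For $i\le d$, the operator $\partial_i$ is a derivation.

\begin{lemma}\label{l:weights}
Let $p\in P$ and $G\in\cA$ with $\bar G\in\Mb_w$. Then $\cD_i(w)G$ reduces to an element of $\Mb_{w+b}$, while $\partial_iG$ and $Y_iG$ reduce to elements of $\Mb_{w+b+p-1}$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{e:cov}. For $i\le d$ we have $\cD_i(p-1)E\equiv-Y_i\pmod p$, so $\bar Y_i\in\Mb_{b+p-1}$. Finally, $\partial_iG\equiv E\,\cD_i(w)G-wY_iG\pmod p$.
\end{proof}

\begin{lemma}\label{l:indep}
The functions $Y_1/W,\dots,Y_d/W$ are algebraically independent over $\cK$.
\end{lemma}
\begin{proof}
Put $\xi_i=-Y_i/W$. Taking $s=1$ and $G=1$ in \eqref{e:cramer}, and writing $g_i=t_ig_0$, we find $d\log g_0=\alpha\sum_{i=1}^d\xi_i\,dt_i$. Therefore
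$$
 \sum_{i=1}^d\xi_i(\gamma Z)\,dt_i=\sum_{i=1}^d\xi_i(Z)\,dt_i+\tr\big((CZ+D)^{-1}C\,dZ\big).
$$
If $g_0(Z)W(Z)\ne0$, Lemma \ref{l:dense} shows that the points $(\xi_i(\gamma Z))_i$ are Zariski dense in $\C^d$. A polynomial relation among the $\xi_i$ with $\Gamma$-invariant coefficients is thus trivial.
\end{proof}

Let $\cS_j\subset\cA$ be the group generated by all series obtained from $F$ by applying $j$ operators, each of which is a $\partial_i$ or multiplication by a $Y_i$. For a word $I=(i_1,\dots,i_j)$ in the letters $0,\dots,d+1$, put
$$
 G_I(s)=\cD_{i_j}(s+(j-1)b)\cdots\cD_{i_2}(s+b)\,\cD_{i_1}(s)\,G.
$$
Then $F_I(s)$ is a polynomial in $s$ with coefficients in $\cS_j$. By Lemma \ref{l:weights}, for $p\in P$,
\begin{equation}\label{e:two}
 \overline{\cS_j}\subset\Mb_{k_p+j(b+p-1)},\qquad\overline{F_I(k_p)}\in\Mb_{k_p+jb}.
\end{equation}
The proof of Theorem \ref{t:finite} exploits the gap between these two weights.

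\subsection{Two rank estimates}

In what follows, the constants $C_2,C_3,\eta$ and those implied by $\ll$ depend only on $n,N,L,\delta$ and the $g_i$. The letters $x_0,\dots,x_d$ denote indeterminates, and $h(g)$ means $h(g_0,\dots,g_d)$.

\begin{proposition}\label{p:rank}
Let $j\ge2$, and let $G_1,\dots,G_r\in\cS_j$ be linearly independent over $\cK$.
\begin{enumerate}
\item We have $r\ll(j\log j)^d$.
\item Let $P'\subset P$ have upper density $\delta'$, and fix integers $\rho\ge1$ and $e\ge0$. Suppose that for each $p\in P'$ there is a $\rho\times r$ matrix of rank $\rho$ over $\F_p[x_0,\dots,x_d]$, with entries homogeneous of degree $e$, each of whose rows $(h_1,\dots,h_r)$ satisfies
$$
 \sum_\nu h_\nu(\bar g)\,\bar G_\nu\in\Mb_{k_p+jb+\alpha e}.
$$
Then $\delta'\rho^{1+1/d}\ll r\log j$.
\end{enumerate}
\end{proposition}
\begin{proof}
We let an integer $m$ tend to infinity with all other data fixed. Put $\mu_m=\binom{m+d}d\ge m^d/d!$. Let $H_1,\dots,H_t$, where $t=r\mu_m$, be the products of the $G_\nu$ with the monomials of degree $m$ in the $g_i$. They are linearly independent over $\Q$. By \eqref{e:two}, for $p\in P$ they all reduce into $\Mb_w$, where
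\begin{equation}\label{e:w}
 w=k_p+j(b+p-1)+\alpha m\le Q\max(p,m),\qquad Q:=L+\alpha+j(b+1)\le C_2j.
\end{equation}
Take $y=\delta^2/(64\sigma Qj^2)$. The coefficients of the $g_i$ grow polynomially, so $\|g_i\|_y$ is bounded by a fixed power of $j$. The norms $\|G_\nu\|_y$ do not depend on $m$. Hence, for large $m$ and any $X\ge m$, Proposition \ref{p:mink} gives
\begin{equation}\label{e:key}
 \frac1{r\mu_m}\sum_{p\le X}\nu_p\log p\ \le\ C_3\,m\log j+\frac{\delta X}{8j^2}.
\end{equation}

For part 1, take $X=\eta r^{1/d}m/j$ with a small constant $\eta>0$. If $X<m$, then $r<(j/\eta)^d$ and we are done. Otherwise, let $p\in P$ with $p\le X$. By \eqref{e:w} and Lemma \ref{l:sturm}, the $\bar H_i$ span a space of dimension at most $C_1(C_2\eta)^drm^d$, which is at most $r\mu_m/2$ if $\eta$ is small. So $\nu_p\ge r\mu_m/2$, and the left hand side of \eqref{e:key} is at least $\delta X/4$. It follows that $X\ll m\log j$, which is part 1.

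For part 2, we may assume that $P'$ is non-empty, so that $\rho\le r$. Take $X=\eta\rho^{1/d}m$. If $X<m$, then $\rho^{1+1/d}\le r/\eta$ and we are done. Otherwise, let $p\in P'$ with $p\le X$. Identify $\F_p^t$ with the space of $r$-tuples of homogeneous polynomials of degree $m$. The combinations of the given rows, with coefficients of degree $m-e$, form a subspace of dimension $\rho\mu_{m-e}$. The corresponding series lie in $\Mb_{k_p+jb+\alpha m}$. For $m$ large and $\eta$ small, that space has dimension at most
$$
 C_1\big((L+\alpha+1)X\big)^d\le\rho\mu_m/4.
$$
Since $\mu_{m-e}\ge\mu_m/2$ for large $m$, we get $\nu_p\ge\rho\mu_m/4$. By part 1, $X\ll mj\log j$. Hence \eqref{e:key} yields
$$
 \frac{\rho}{r}\,\psi_{P'}(X)\ll m\log j.
$$
As $m$ varies, $X$ runs through an arithmetic progression, along which $\psi_{P'}(X)/X$ has upper limit $\delta'$. Dividing by $m$ and taking the upper limit proves part 2.
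\end{proof}

\subsection{Algebraicity of the weight}

\begin{proposition}\label{p:alg}
There is a non-constant irreducible $\varphi\in\Z[s]$ such that the primes $p\in P$ dividing $\varphi(k_p)$ have positive upper density.
\end{proposition}
\begin{proof}
Let $j$ be large and $\rho=\binom{j+d}d$. For each multiset of size $j$ in $\{1,\dots,d+1\}$, choose a word $I$ with these letters. The leading coefficients of the $\rho$ polynomials $F_I(s)$ are $F$ times the distinct monomials of degree $j$ in $Y_1,\dots,Y_d,W$. By Lemma \ref{l:indep}, they are linearly independent over $\cK$. Looking at the top power of $s$ in a possible relation, we see that the $F_I(s)$ are linearly independent over $\cK[s]$.

Let $G_1,\dots,G_r$ be a maximal $\cK$-independent subset of $\cS_j$. There are $h\in\Z[x]$ and $h_{I\nu}\in\Z[s,x]$, homogeneous in $x$ of one degree $e$, with $h\ne0$ and
$$
 h(g)F_I(s)=\sum_\nu h_{I\nu}(s,g)\,G_\nu.
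$$
The matrix $(h_{I\nu})$ has rank $\rho$. Choose a non-zero $\rho\times\rho$ minor, and let $\Delta\in\Z[s]$ be one of its non-zero coefficients as a polynomial in $x$. Let $P'$ be the set of $p\in P$ with $p\nmid\Delta(k_p)$.

For $p\in P'$, the reduction of $(h_{I\nu}(k_p,x))$ has rank $\rho$. By \eqref{e:two}, it satisfies the hypothesis of part 2 of Proposition \ref{p:rank}. Both parts together show that the upper density of $P'$ is
$$
 \ll\frac{r\log j}{\rho^{1+1/d}}\ll\frac{(\log j)^{d+1}}j.
$$
For large $j$, this is less than $\delta$. So $p\mid\Delta(k_p)$ on a set of positive lower density, and one of the irreducible factors of $\Delta$ has the required property.
\end{proof}

\subsection{The proof of Theorem \ref{t:finite}}

Let $\kappa\in\C$ be a root of $\varphi$, and let $\delta'>0$ be the upper density in Proposition \ref{p:alg}. Let $V_j$ be the $\cK$-span of the functions $F_I(\kappa)$, where $I$ has length $j$. The letter $d+1$ shows that $WV_j\subset V_{j+1}$.

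\begin{lemma}\label{l:stable}
There is a $j$ such that $V_{j+1}=WV_j$.
\end{lemma}
\begin{proof}
Otherwise, for each $j$ we can choose $\rho=j+1$ words $I$ of length $j$ for which the $F_I(\kappa)$ are linearly independent over $\cK$. By division with remainder, there is an integer $c\ne0$ such that
$$
 cF_I(s)=\varphi(s)F'_I(s)+F''_I(s),
$$
where $F'_I$ and $F''_I$ have coefficients in $\cS_j$ and $\deg F''_I<\deg\varphi$. Let $G_1,\dots,G_r$ be a maximal $\cK$-independent set among the coefficients of the $F''_I$. Then $r\le(j+1)\deg\varphi$. As before, write
$$
 h(g)F''_I(s)=\sum_\nu h_{I\nu}(s,g)\,G_\nu.
$$
The matrix $(h_{I\nu}(\kappa,x))$ has rank $\rho$. So some $\rho\times\rho$ minor of $(h_{I\nu})$ has a coefficient $\Delta\in\Z[s]$ with $\Delta(\kappa)\ne0$, and the resultant of $\Delta$ and $\varphi$ is non-zero.

Let $p\in P$ divide $\varphi(k_p)$ but not this resultant. Then $(h_{I\nu}(k_p,x))$ has rank $\rho$ modulo $p$, and $F''_I(k_p)\equiv cF_I(k_p)\pmod p$. By \eqref{e:two} and part 2 of Proposition \ref{p:rank},
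$$
 \delta'(j+1)^{1+1/d}\ll(j+1)(\deg\varphi)\log j.
$$
Since $\delta'$ and $\varphi$ do not depend on $j$, this is false for large $j$.
\end{proof}

Fix $j$ as in Lemma \ref{l:stable}. There are $h_{I,i,I'}\in\cK$ such that $G=F$ satisfies
\begin{equation}\label{e:system}
 G_{(I,i)}(\kappa)=W\sum_{I'}h_{I,i,I'}\,G_{I'}(\kappa)
\end{equation}
for all $i$ and all words $I$ of length $j$, the sum being over words of length $j$. Let $\cU$ be the space of all holomorphic functions $G$ on $\H_n$ satisfying \eqref{e:system}. By \eqref{e:cov}, it is stable under the weight $\kappa$ action of $\tilde\Gamma$. For $G\in\cU$, equation \eqref{e:cramer} gives the first order linear system
$$
 dG_I(\kappa)=\sum_{I'}\Big(\sum_{i=0}^dh_{I,i,I'}\frac{dg_i}{g_0}\Big)G_{I'}(\kappa).
$$
Choose a point $Z_0$ at which its coefficients are holomorphic. If all $G_I(\kappa)$ vanish at $Z_0$, then they vanish identically. One of them is $W^jG$, so $G=0$. Hence $\cU$ is finite-dimensional, and Theorem \ref{t:finite} is proved.\qed

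\section{Construction of the nearly holomorphic form}\label{s:final}
\subsection{An application of superrigidity}

We use two theorems, both of which require $n\ge2$.
\begin{itemize}
\item[(a)] (Deligne \cite{De}.) Every subgroup of finite index in $\tilde\Gamma$ contains the element $(1,4\pi i)$.
\item[(b)] (Margulis \cite{Ma}, Bass--Milnor--Serre \cite{BMS}; see also \cite[Chapter 16]{WM}.) Every finite-dimensional complex representation of a subgroup of finite index in $\Gamma$ agrees, on some $\Gamma(M)$, with an algebraic representation of $\Sp_{2n}(\C)$.
\end{itemize}

The image of $\tilde\Gamma$ in $\GL(\cU)$ is a finitely generated linear group, hence residually finite by Malcev's theorem. By (a), the element $(1,4\pi i)$ acts trivially on $\cU$. It acts by $e^{-4\pi i\kappa}$, so $2\kappa\in\Z$. Choose $\epsilon\in\{0,1\}$ such that $w=\kappa+\epsilon/2$ is an integer, and put
$$
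 \Theta(Z)=\sum_{v\in\Z^n}e^{2\pi i\,{}^tvZv},\qquad G=F\,\Theta^\epsilon.
$$
Since $\Theta^2\in M_1(\Gamma(4),\Z)$, the space $\cU\Theta^\epsilon$ is stable under the weight $w$ action of $\Gamma(4)$.

The construction in the next proof is the analogue of the classical passage from symmetric tensor valued forms to quasimodular forms; see \cite{KS,CL}.

\begin{proposition}\label{p:sum}
There is a multiple $M$ of $4N$ such that $G$ is a finite sum $\sum_lG_l$, where $G_l$ is the holomorphic part of an element of $N_l(\Gamma(M),\Q)$.
\end{proposition}
\begin{proof}
By (b), there is an algebraic right action $H\mapsto H\cdot g$ of $\Sp_{2n}(\C)$ on $\cU\Theta^\epsilon$ with $H\cdot\gamma=H|_w\gamma$ for $\gamma\in\Gamma(M)$. We may assume that $4N\mid M$.

The function $G$ is invariant under the translations in $\Gamma(M)$. It is also invariant under $Z\mapsto UZ\,{}^tU$ for $U\in\SL_n(\Z)$ with $U\equiv1\pmod M$, because $\Theta$ is, and $F$ is so modulo infinitely many primes. By Zariski density, $G$ is fixed by every $\mat AB0D\in\Sp_{2n}(\C)$ with $\det(D)=1$. Hence $G$ is a finite sum of functions $H\in\cU\Theta^\epsilon$, each satisfying
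\begin{equation}\label{e:char}
 H\cdot\mat AB0D=\det(D)^\tau H
\end{equation}
for all elements of the Siegel parabolic, with an integer $\tau$ depending on $H$.

Fix such an $H$, and put $\Psi(Z,g)=(H\cdot g^{-1})(Z)$. For $\gamma\in\Gamma(M)$,
$$
 \Psi(\gamma Z,\gamma g)=J(\gamma,Z)^w\,\Psi(Z,g),\qquad\Psi\big(Z,g\mat AB0D\big)=\det(D)^{-\tau}\,\Psi(Z,g).
$$
Define
$$
 g(Z,R)=\mat1Z01\mat10R1,\qquad\Phi(Z,R)=\Psi(Z,g(Z,R)).
$$
Then $\Phi$ is holomorphic in $Z$ and polynomial in $R$, and $\Phi(Z,0)=H(Z)$ by \eqref{e:char}. For $\gamma=\mat ABCD$ and $\Lambda=CZ+D$ we have
$$
 \gamma\,g(Z,R)=g\big(\gamma Z,(C+\Lambda R)\,{}^t\!\Lambda\big)\mat{{}^t\!\Lambda^{-1}}00\Lambda.
$$
Therefore $\Phi(\gamma Z,(C+\Lambda R)\,{}^t\!\Lambda)=J(\gamma,Z)^{w+\tau}\Phi(Z,R)$ for $\gamma\in\Gamma(M)$. By \eqref{e:law}, $H$ is the holomorphic part of an element of $N_{w+\tau}(\Gamma(M))$.

Thus $G$ is a $\C$-linear combination of holomorphic parts of forms with rational coefficients. Since $G$ has rational coefficients, it is also a $\Q$-linear combination of them.
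\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:main}}\label{s:completion}

Suppose that condition 1 holds. As at the end of the last proof, $F$ is the holomorphic part of a form with rational coefficients, so Proposition \ref{p:forward} gives condition 2. Clearly condition 2 implies condition 3. Now assume condition 3, with $F\ne0$. It remains to determine the weight and the level in Proposition \ref{p:sum}.

\emph{The weight.} Let $l_1$ and $l_2$ be the least and the greatest $l$ with $G_l\ne0$, and let $p\in P$ be large. By Proposition \ref{p:forward}, $\bar G_l\in\Mb^{(l)}(M)$. So the components of $\bar G^2$ in $\Mb^{(2l_1)}(M)$ and $\Mb^{(2l_2)}(M)$ are $\bar G_{l_1}^2$ and $\bar G_{l_2}^2$, which are non-zero. On the other hand,
$$
 \bar G^2=\bar F^2\,\bar\Theta^{2\epsilon}\in\Mb^{(2k_p+\epsilon)}(M).
$$
By part 3 of Proposition \ref{p:known}, $2l_1\equiv2l_2\equiv2k_p+\epsilon\pmod{p-1}$. Hence $\epsilon=0$ and $l_1=l_2=:k$. So $F$ is the holomorphic part of a form $\Phi\in N_k(\Gamma(M),\Q)$. The same direct sum decomposition, applied to $\bar F$, gives $k_p\equiv k\pmod{p-1}$ for all large $p\in P$.

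\emph{The level.} Let $\gamma\in\Gamma(N)$, let $p\in P$ be large, and let $f_p\in M_{k_p}(\Gamma(N),\Z_{(p)})$ be congruent to $F$. Choose $u,v\ge0$ such that $E^u\Phi^{(p)}$ and $E^vf_p$ have the same weight. Their difference is $p$ times a form of level $M$ with coefficients in $\Z_{(p)}$. Apply $\gamma$, which fixes $E$ and $f_p$. By part 2 of Proposition \ref{p:known} and by Proposition \ref{p:forward},
$$
 (\Phi|_k\gamma)(Z,0)\equiv\Phi^{(p)}|\gamma\equiv f_p\equiv F\pmod{p\,\Z_{(p)}[\zeta_M]}.
$$
This holds for infinitely many $p$, so $\Phi|_k\gamma$ and $\Phi$ have the same holomorphic part. By Lemma \ref{l:dense} they are equal. Hence $\Phi\in N_k(\Gamma(N))$, which is condition 1.\qed

\end{document}
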